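# A short proof of solvability for jump-diffusion HJB equations with a gradient constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kelbert and Moreno-Franco on strong solutions of $\max\{\Gamma u-h,\ |Du|-g\}=0$, where $\Gamma$ is an elliptic integro-differential operator with jumps of finite variation. We truncate the penalized equation at a fixed height, so that solvability and compactness follow from linear theory. One pointwise computation then shows that the limit satisfies the gradient constraint. Neither the penalty nor the nonlocal term is differentiated. The proof uses weaker hypotheses and gives $W^{2,p}$ regularity up to the boundary. We also show that the original uniqueness assertion is false when $g$ is allowed to vanish, and we prove a corrected version for every $g\ge0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain. Consider

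$$
\max\{\Gamma u-h,\ |Du|-g\}=0\quad\text{a.e. in }\Omega,\qquad u=0\quad\text{on }\mathbb R^d\setminus\Omega, \tag{1}
$$

where $\Gamma u=-Au+b\cdot Du+cu-Iu$ and

$$
Au=\operatorname{tr}(aD^2u),\qquad Iu(x)=\int_{\mathbb R^d\setminus\{0\}}[u(x+z)-u(x)]\,s(x,z)\,\nu(dz).
$$

In [7] the exterior condition is imposed only on $\partial\Omega$ and on the closed set that the jumps can reach. This is the same problem, since other exterior values do not enter $Iu$.

We assume the following, for some $\alpha\in(0,1)$ and $\theta>0$.

* **(H1)** $\partial\Omega$ is of class $C^{2,\alpha}$. The matrix $a\in C^{1,\alpha}(\overline\Omega)$ is symmetric, and $a\xi\cdot\xi\ge\theta|\xi|^2$ for all $\xi\in\mathbb R^d$.
* **(H2)** $g\in C^2(\overline\Omega)$ and $b,c,h\in C(\overline\Omega)$. On $\overline\Omega$ we have $g\ge0$, $h\ge0$ and $c>0$.
* **(H3)** $\nu$ is a Borel measure with $\int\min\{|z|,1\}\,\nu(dz)<\infty$, and $s:\overline\Omega\times\mathbb R^d\to[0,1]$ is continuous.

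Fix $p\in(d,\infty)$. Let $Y$ be the space of functions in $C^{0,1}(\overline\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$ that vanish on $\partial\Omega$, extended by zero to $\mathbb R^d$. These functions are $C^1$ in $\Omega$. A *solution* is a function in $Y$ that satisfies (1). A *subsolution* is a function $\phi\in Y$ with $\Gamma\phi\le h$ a.e. and $|D\phi|\le g$ in $\Omega$.

### Previous results

For $I=0$ and smooth data, Evans [2] constructed solutions in $W^{1,\infty}\cap W^{2,p}_{\rm loc}$. Wiegner [11] proved interior $W^{2,\infty}$ regularity, and Ishii and Koike [6] proved global $W^{2,\infty}$ regularity. Hynd [4] and Hynd and Mawi [5] treated general convex constraints. Moreno-Franco [9] treated a finite Lévy measure, with constant coefficients on a ball. Safdari [10] treated translation-invariant equations of fractional order, with an $x$-independent constraint, by a reduction to obstacle problems. That setting does not include (1).

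The best result I know for (1) is Theorem 1.1 of Kelbert and Moreno-Franco [7]. It asserts that there is a unique nonnegative solution in $Y$. Its hypotheses imply (H1)–(H3). They also require, among other things, that

* $\Omega$ is convex, with $C^{3,\alpha}$ boundary;
* $b,c,h,s$ are of class $C^{1,\alpha}$;
* $\int s(x,z)\mathbf 1_{\{x+z\notin\Omega\}}\,\nu(dz)<\infty$ for $x\in\Omega$.

The proof in [7] is the only one I know in this generality. It constructs $C^{3,\alpha}$ solutions of a penalized equation, using the linear theory of integro-differential Dirichlet problems. It differentiates that equation, including the nonlocal term, to prove two Bernstein estimates that are uniform in the penalty parameter. One is a global gradient bound, and the other is an interior bound on the penalty.

### What is new

**Theorem.** *Assume (H1)–(H3), and let $Z=\{x\in\Omega:g(x)=0\}$.*

**(a)** *Problem (1) has a solution $u$ with $0\le u\le\max(h/c)$ and $u\in W^{2,q}(\Omega)$ for every $q<\infty$. In particular, $u\in C^{1,\beta}(\overline\Omega)$ for every $\beta<1$.*

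**(b)** *Every subsolution is at most $u$. Thus $u$ is the greatest solution.*

**(c)** *If $\phi$ is a subsolution, $v$ is a solution, and $\phi\le v$ on $Z$, then $\phi\le v$ in $\Omega$. Hence a solution is determined by its values on $Z$. If $g>0$ in $\Omega$, then $u$ is the only solution.*

Part (a) strengthens the existence and regularity assertions of [7, Theorem 1.1]. Part (c) gives its uniqueness assertion whenever $g>0$ in $\Omega$, even if $g$ vanishes on $\partial\Omega$.

**Uniqueness for all $g\ge0$, as stated in [7], is false.** Section 5 gives two nonnegative $C^2$ solutions under all the hypotheses of [7]. This is the only part of that theorem not proved here, and (b) and (c) replace it.

The main contribution is the proof of (a). We truncate the penalized equation so that $|Au|\le K$ holds by construction. In the limit, $Au=K$ wherever the gradient constraint fails. This is a linear, local equation with constant right-hand side. For large $K$, it cannot hold near a positive maximum of $|Du|^2-g^2$. This observation replaces both uniform Bernstein estimates, and no theory of integro-differential equations is needed.

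### Sources of the ideas

Bounded penalties go back to the work of Lewy and Stampacchia [8] on the obstacle problem. Chen and Qian [1] recently used a bounded penalty for a local problem with coordinatewise gradient constraints; their argument differentiates the penalized equation. The interior computation in Lemma 2 is Bernstein's classical one. The scaling by $\rho<1$ in the proof of (c) is standard and is used in [4, 7].

## 2. Preliminaries

Throughout, $\|\cdot\|$ is the $L^\infty(\Omega)$ norm. Set

$$
X=\{v\in C^1(\overline\Omega): v=0\text{ on }\partial\Omega\},\qquad
W=\Big\{v\in X\cap\bigcap_{q<\infty}W^{2,q}(\Omega): Av\in L^\infty(\Omega)\Big\}.
$$

We give $X$ the $C^1$ norm and extend its elements by zero. Note that $W\subset Y$.

### Linear theory

Besides Sobolev embedding and Schauder's fixed point theorem, we use three textbook facts about the local operator $A$. All hold under (H1).

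* **(L1)** For $f\in L^\infty(\Omega)$ there is a unique $v=A^{-1}f\in W$ with $Av=f$. It satisfies $\|v\|_{W^{2,q}(\Omega)}\le C_q\|f\|$ for $1<q<\infty$ [3, Theorem 9.15 and Lemma 9.17]. By Sobolev embedding, $A^{-1}:L^\infty(\Omega)\to X$ is compact.
* **(L2)** If $f\in C^{0,\alpha}(\overline\Omega)$, then $A^{-1}f\in C^{2,\alpha}(\overline\Omega)$. Moreover, $A^{-1}f$ is $C^3$ in any open subset of $\Omega$ on which $f$ is constant [3, Theorems 6.14 and 6.17].
* **(L3)** If $v\in W^{2,p}_{\rm loc}(\Omega)$ and $Av>0$ a.e. near $x_0\in\Omega$, then $v$ has no local maximum at $x_0$ [3, Theorem 9.6].

For every $\delta>0$ there is a constant $N_\delta$ such that

$$
\|Dv\|\le\delta\|Av\|+N_\delta\|v\|\qquad(v\in W). \tag{2}
$$

Otherwise there would be $v_k\in W$ with $\|Dv_k\|=1$, $\|Av_k\|\le1/\delta$ and $\|v_k\|\to0$. By (L1), a subsequence would converge to $0$ in $X$, which is impossible.

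### The lower-order terms

Put

$$
Bv=b\cdot Dv+cv-Iv-h,
$$

so that $\Gamma v-h=Bv-Av$. A function $v\in Y$ is a subsolution exactly when $Av\ge Bv$ a.e. and $|Dv|\le g$. It is a solution exactly when, in addition, $Av=Bv$ a.e. on $\{|Dv|<g\}$.

For $v$ in $X$ or $Y$, the zero extension is Lipschitz on $\mathbb R^d$ with constant $\|Dv\|$. Hence $\|v\|\le\|Dv\|\operatorname{diam}\Omega$ and

$$
|v(x+z)-v(x)|\le\|Dv\|\min\{|z|,\,2\operatorname{diam}\Omega\}.
$$

By (H3) and dominated convergence, $Iv$ is continuous on $\overline\Omega$ and $\|Iv\|\le C\|Dv\|$. So $Bv$ is continuous in $\Omega$ for $v\in Y$. Also, $B:X\to C(\overline\Omega)$ is a continuous affine map, and for some $C_0>0$,

$$
\|Bv\|\le C_0(1+\|Dv\|). \tag{3}
$$

**Lemma 1.** *Let $v,w\in Y$, and suppose that $v-w$ attains a positive maximum over $\overline\Omega$ at $x_0$. Then $x_0\in\Omega$, and*

$$
Dv=Dw,\qquad Bv-Bw\ge c\,(v-w)>0\qquad\text{at }x_0.
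$$

*If also $Av\ge f_1$ and $Aw\le f_2$ a.e. near $x_0$, with $f_1,f_2$ continuous, then $f_1(x_0)\le f_2(x_0)$.*

*Proof.* Since $v-w=0$ outside $\Omega$, the point $x_0$ lies in $\Omega$ and is a maximum point over $\mathbb R^d$. Thus $D(v-w)(x_0)=0$ and $I(v-w)(x_0)\le0$, which gives the first claim. If $f_1(x_0)>f_2(x_0)$, then $A(v-w)>0$ a.e. near $x_0$, contrary to (L3). ∎

## 3. The key lemma

**Lemma 2.** *There is a constant $C_1$, depending only on $\Omega$, $a$ and $g$, with the following property. Let $u\in W$ be nonnegative, and let $K$ be a constant such that*

$$
Au=K\ \text{ a.e. on }\{|Du|>g\},\qquad K>C_1(1+\|Du\|).
$$

*Then $|Du|\le g$ on $\overline\Omega$.*

*Proof.* Suppose that $w=\frac12(|Du|^2-g^2)$ attains a positive maximum over $\overline\Omega$ at $x_0$. It suffices to show that $K\le C(1+|Du(x_0)|)$, where $C$ denotes constants depending only on $\Omega,a,g$. Subscripts on $u,w,g,\gamma$ denote derivatives.

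First we check regularity. We have $Au=K$ in $U\cap\Omega$ for some ball $U$ centered at $x_0$. Take $\zeta\in C_c^\infty(U)$ equal to $1$ near $x_0$. Since $u\in C^{1,\alpha}(\overline\Omega)$,

$$
A(\zeta u)=K\zeta+2aD\zeta\cdot Du+uA\zeta\in C^{0,\alpha}(\overline\Omega).
$$

By (L2), near $x_0$ the function $u$ is $C^2$ up to the boundary, and it is $C^3$ if $x_0\in\Omega$. In particular, $Au(x_0)=K$.

*Case 1: $x_0\in\Omega$.* We sum over repeated indices. Differentiating $Au=K$ gives $a_{ij}u_{ijk}=-(\partial_ka_{ij})u_{ij}$. Therefore, at $x_0$,

$$
\begin{aligned}
0\ge Aw&=a_{ij}u_{ki}u_{kj}-u_k(\partial_ka_{ij})u_{ij}-\tfrac12A(g^2)\\
&\ge\theta|D^2u|^2-C|Du|\,|D^2u|-C.
\end{aligned}
$$

It follows that $|D^2u|\le C(1+|Du|)$ at $x_0$. Hence $K=Au(x_0)\le C(1+|Du(x_0)|)$.

*Case 2: $x_0\in\partial\Omega$.* Choose orthonormal coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_d>\gamma(x')\}$, with $\gamma(0)=0$ and $D\gamma(0)=0$. The curvature of $\partial\Omega$ is bounded, so $|D^2\gamma(0)|\le C$. Since $u\ge0$ and $u=0$ on $\partial\Omega$,

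$$
Du(0)=\mu e_d,\qquad\text{where }\mu=|Du(0)|>g(0)\ge0.
$$

Differentiating $u(x',\gamma(x'))=0$ twice gives

$$
u_{ij}(0)=-\mu\gamma_{ij}(0)\qquad(i,j<d).
$$

At the maximum point $0$, the derivative $w_i=\mu u_{id}-gg_i$ is zero for $i<d$ and nonpositive for $i=d$. Since $0\le g(0)/\mu<1$, we get

$$
|u_{id}(0)|\le\|Dg\|\quad(i<d),\qquad u_{dd}(0)\le\|Dg\|.
$$

Because $a$ is bounded and $a_{dd}>0$, these bounds give $K=Au(0)\le C(1+\mu)$. ∎

## 4. Proof of the theorem

### Proof of (a)

**Step 1: choice of $K$.** Let $m=\max(h/c)$, $M=\max\{C_0,C_1\}$ and $\delta=1/(2M)$. Fix $K>2M(1+N_\delta m)$. By (2),

$$
v\in W,\quad\|Av\|\le K,\quad\|v\|\le m\qquad\Longrightarrow\qquad M(1+\|Dv\|)<K. \tag{4}
$$

**Step 2: the truncated equation.** Let $T(t)=\max\{-K,\min\{t,K\}\}$. Note that $T(t)$ has the same sign as $t$. For $n\in\mathbb N$ and $v\in X$, define

$$
F_n(v)=T\big(Bv+n(|Dv|-g)^+\big).
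$$

The map $F_n:X\to C(\overline\Omega)$ is continuous, and $\|F_n(v)\|\le K$. By (L1), the map $A^{-1}F_n:X\to X$ is continuous and has relatively compact range. Schauder's theorem [3, Corollary 11.2] gives a fixed point, that is, a function $u_n\in W$ with

$$
Au_n=F_n(u_n).
$$

**Step 3: $0\le u_n\le m$.** At a critical point of $u_n$ we have $F_n(u_n)=T(Bu_n)$, because $g\ge0$. Note also that $B0=-h$.

At a positive maximum of $u_n$, Lemma 1 for the pair $(u_n,0)$ gives $T(Bu_n)\le0$ and $Bu_n\ge cu_n-h$. Hence $u_n\le m$.

At a negative minimum of $u_n$, Lemma 1 for the pair $(0,u_n)$ gives $T(Bu_n)\ge0$ and $Bu_n<-h\le0$. This is impossible, so $u_n\ge0$.

Now (3) and (4) give $\|Bu_n\|<K$. Consequently

$$
Au_n=F_n(u_n)=\min\big\{K,\ Bu_n+n(|Du_n|-g)^+\big\}\ge Bu_n. \tag{5}
$$

**Step 4: the limit.** By (L1), a subsequence of $(u_n)$ converges in $X$, and weakly in $W^{2,q}(\Omega)$ for every $q\in(1,\infty)$. Its limit $u$ belongs to $W$ and satisfies $\|Au\|\le K$ and $0\le u\le m$. Since $Bu_n\to Bu$ uniformly, (5) gives

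$$
Au\ge Bu\quad\text{a.e. in }\Omega.
$$

At each point where $|Du|<g$, (5) gives $F_n(u_n)=Bu_n$ for large $n$. At each point where $|Du|>g$, it gives $F_n(u_n)=K$ for large $n$. By bounded convergence, the weak limit $Au$ of $F_n(u_n)$ therefore satisfies

$$
Au=Bu\ \text{ a.e. on }\{|Du|<g\},\qquad Au=K\ \text{ a.e. on }\{|Du|>g\}.
$$

By (4), $K>C_1(1+\|Du\|)$. Lemma 2 now gives $|Du|\le g$. Thus $u$ is a solution. ∎

### Proof of (b)

Let $\phi$ be a subsolution, and suppose that $\phi-u_n$ attains a positive maximum at $x_0$. By Lemma 1, $|Du_n|=|D\phi|\le g$ at $x_0$. So (5) gives $F_n(u_n)=Bu_n$ at $x_0$.

The second part of Lemma 1, with $f_1=B\phi$ and $f_2=F_n(u_n)$, now gives $B\phi(x_0)\le Bu_n(x_0)$. This contradicts the first part. Hence $\phi\le u_n$ for all $n$, and so $\phi\le u$. ∎

### Proof of (c)

Let $0<\rho<1$. Since $h\ge0$,

$$
A(\rho\phi)\ge\rho B\phi=B(\rho\phi)+(1-\rho)h\ge B(\rho\phi)\quad\text{a.e.}
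$$

Suppose that $\rho\phi-v$ attains a positive maximum at $x_0\in\Omega$. If $g(x_0)>0$, then

$$
|Dv(x_0)|=\rho|D\phi(x_0)|<g(x_0),
$$

so $Av=Bv$ a.e. near $x_0$. The second part of Lemma 1 then gives $B(\rho\phi)(x_0)\le Bv(x_0)$, contradicting the first part.

Thus $x_0\in Z$, and so $\phi(x_0)\le v(x_0)$. Whether or not the maximum is positive, we conclude that

$$
\rho\phi-v\le(1-\rho)\|\phi\|\quad\text{in }\Omega.
$$

Letting $\rho\uparrow1$ gives $\phi\le v$. The uniqueness statements follow by applying this to two solutions in both orders. ∎

**Remark.** The solution constructed in [7] is our $u$. It is a limit of solutions of

$$
Au^\varepsilon=Bu^\varepsilon+\psi_\varepsilon(|Du^\varepsilon|^2-g^2),
$$

where $\psi_\varepsilon$ is continuous and vanishes on $(-\infty,0]$. The proof of (b) shows that every subsolution lies below $u^\varepsilon$. That limit is therefore also the greatest solution.

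## 5. Uniqueness can fail when $g$ vanishes

Let $d\ge1$, $\Omega=\{|x|<2\pi\}$ and $g(x)=\sin^2|x|$. The function $g$ is smooth and nonnegative on $\mathbb R^d$, with bounded first and second derivatives. On $\overline\Omega$ define

$$
v_1(x)=\int_{|x|}^{2\pi}\sin^2r\,dr,\qquad
v_2(x)=\int_{|x|}^{2\pi}\operatorname{sgn}(r-\pi)\sin^2r\,dr,
$$

and extend both by zero.

Both integrands are $C^1$ on $[0,2\pi]$ and vanish at $r=0$, so $v_1,v_2\in C^2(\overline\Omega)$. Both functions vanish on $\partial\Omega$. They are nonnegative: the only case to check is $v_2$ for $|x|\le\pi$, where $v_2(x)=\int_0^{|x|}\sin^2r\,dr$. Moreover,

$$
|Dv_1|=|Dv_2|=g\quad\text{in }\Omega,\qquad v_1(0)=\pi,\qquad v_2(0)=0.
$$

Take any operator $\Gamma$ allowed in [7]. By (3), both $\Gamma v_1$ and $\Gamma v_2$ are bounded. Let $h$ be a positive constant exceeding both. Then all the hypotheses of [7, Theorem 1.1] hold, and $v_1,v_2$ are distinct nonnegative solutions of (1). For example, when $\Gamma=-\Delta+1$ one can take $h=d+4$, since $|\Delta v_i|\le d$ and $v_i\le\pi$.

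The uniqueness proof in [7, §3.2] uses the strict inequality $(1-\rho)|Du_1|<g$ at a maximum point. That inequality fails at a zero of $g$. A strictness condition is customary in the local theory (see [4]), and I claim no priority for its relevance to uniqueness.
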